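# FUNCTION THEORY IN QUANTUM BOUNDED SYMMETRIC DOMAINS: THE GREEN OPERATOR IN $L^p$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

On a symmetric space of non-compact type the Poisson equation is solvable in $L^p$ for all $1<p<\infty$, and the spectrum of the Laplacian depends on $p$ [11]. For the quantum disc, D. Shklyarov, S. Sinel'shchikov and L. Vaksman [1, 3] showed that the invariant Laplacian $\Box$ is invertible in $L^2$, found its exact bounds, and wrote $\Box^{-1}$ as an integral operator. Shklyarov [4] did the same for $\Box^{-2}$. Radial harmonic analysis was later developed for the quantum ball by Shklyarov and Zhang [5], and for the quantum square matrix ball by Bershtein and Kolisnyk [6]. All this is $L^2$ theory.

This paper extends the Green function theorem of [1] to all non-commutative spaces $L^p$ on all irreducible quantum bounded symmetric domains, including the exceptional ones (Theorem 4.1). We find the spectrum of $\Box$ for every $1\le p\le\infty$ and represent the resolvent by a Green function on its whole complement. We also prove that $-\Box^{-1}$ is completely positive and compute its norm. For the disc the answer is
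$$\|\Box^{-1}\|_{L^p\to L^p}=\frac{(1-q^2)^2}{(1-q^{2/p})(1-q^{2/p'})},\qquad \frac1p+\frac1{p'}=1.$$
For $p\ne2$ these results appear to be new even in the disc. Line bundles and the Cauchy-Green formula are not considered.

The classical proofs [11, 12] use translations and positivity of spherical means, and neither is available here. Their roles are taken by a Lindblad form of $\Box$, a finite propagation property, and a polynomial growth argument in the spirit of Hulanicki [13]. Sections 2 and 3 contain the background, Section 4 the statement, and Sections 5–7 the proof. The radial part of $\Box$ is computed in the Appendix.

## 2. Functions in a quantum bounded symmetric domain

Let $0<q<1$, $Q=q^2$, $\varepsilon=1-Q$. Let $\mathfrak g$ be a simple Lie algebra and $\alpha$ a simple root with coefficient 1 in the highest root, normalized by $(\alpha,\alpha)=2$. In $U=U_q\mathfrak g$ the element $K_i$ acts on the weight $\mu$ by $q^{(\alpha_i,\mu)}$, and
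$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
Write $E,F,K$ for the generators attached to $\alpha$. The other $E_i,F_i$ and all $K_i^{\pm1}$ generate $U_q\mathfrak k$. The involution is $E^*=-KF$, and $E_i^*=K_iF_i$ for the other simple roots.

The letter $\beta$ runs over the $n$ positive roots containing $\alpha$. Let $r$ be the rank of the domain and $a,b$ its characteristic multiplicities, with $a=2$ if $r=1$. Let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots, starting from the highest root. With $\rho$ the half-sum of positive roots, put
$$\rho_j=(\rho,\gamma_j)=1+b+a(r-j),\qquad t=q^a.$$
Let $\Lambda$ be the set of partitions with at most $r$ parts. We identify $\mu\in\Lambda$ with $\sum\mu_j\gamma_j$.

We use the following facts from [7] and [8, §§3.3–3.5].

The algebra $\mathcal P$ of holomorphic polynomials is a graded $U$-module algebra dual to a generalized Verma module, so only constants are killed by all $F_i$. It is generated by its degree one part $V$, a simple $U_q\mathfrak k$-module with weight basis $z_\beta$. The lowest vector $z=z_\alpha$ satisfies $Fz=q^{1/2}$. Under $U_q\mathfrak k$, the algebra $\mathcal P$ is the multiplicity free sum of the simple modules with highest weights $\mu\in\Lambda$.

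The R-matrix makes $\mathcal P\otimes\mathcal P^*$ a $U$-module $*$-algebra. Only two of its terms act non-trivially on $z^*\otimes z_\beta$, and they give
$$z^*z_\beta=q^{(\alpha,\beta)}z_\beta z^*+\varepsilon\delta_{\alpha\beta}.\tag{2.1}$$
One adjoins a self-adjoint $U_q\mathfrak k$-invariant idempotent $f_0$ with $z_\beta^*f_0=0$ and $Ef_0=-q^{1/2}\varepsilon^{-1}zf_0$. The Fock space $H=\mathcal Pf_0=\bigoplus H_\mu$ is a pre-Hilbert space carrying $*$-representations of the polynomials and of $U_q\mathfrak k$. We normalize $\|f_0\|=1$ and $\|z_\beta f_0\|^2=\varepsilon$.

The finite functions $D=\mathcal Pf_0\mathcal P^*$ are the finite matrices in $H$. The distributions $D'$ are all matrices, with entrywise convergence, and $U$ acts continuously on $D'$. The $U_q\mathfrak k$-invariant distributions are called radial. They are the sums $\sum h(\mu)f_\mu$, where $f_\mu$ is the projection onto $H_\mu$.

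Let $W$ act on the weight $\mu$ by $Q^{-(\rho,\mu)}$. The integral $\int f\,d\nu=\operatorname{tr}(fW)$ is invariant, so $(f,g)=\int g^*f\,d\nu$ satisfies $(\xi f,g)=(f,\xi^*g)$ for $\xi\in U$. Put $w_\beta=Q^{-(\rho,\beta)}$ and $w(\mu)=\int f_\mu\,d\nu$. Then
$$Q^{-(\rho,\mu)}\le w(\mu)\le Q^{-(\rho,\mu)}\dim H_\mu.\tag{2.2}$$

The map $\xi\mapsto\xi f_0$ identifies $U\otimes_{U_q\mathfrak k}\mathbb C$ with $D$ [8, §3.4.5]. Hence every radial $h$ defines an invariant integral operator
$$I_h:D\to D',\qquad I_h(\xi f_0)=\xi h.$$
In the disc, the kernel $G_m$ of [1] gives the operator $I_h$ with $h=\varepsilon y^m$, $y=1-zz^*$ [3, §1].

Finally, let $S_p$ be the Schatten classes in the completion of $H$, with $S_\infty$ the algebra of all bounded operators. Set
$$L^p=\{f\in D':\ fW^{1/p}\in S_p\},\qquad \|f\|_p=\|fW^{1/p}\|_{S_p}.$$
For $p=2$ this is the space $L^2(d\nu)_q$ of [1], up to a constant factor in the norm.

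## 3. The operator $\Box$

The action of $E$ is inner. For the ball, formulae of this kind are used in [15].

**Lemma 3.1.** *For $f\in D$ one has $Ef=-q^{1/2}\varepsilon^{-1}(zf-K(f)z)$.*

**Proof.** The difference $X$ of the two sides obeys $X(fg)=X(f)g+K(f)X(g)$, so it suffices to test generators. Clearly $Xf_0=0$. The equality $Xz_\beta^*=0$ follows from (2.1) and $Ez_\beta^*=q^{-3/2}\delta_{\alpha\beta}$.

Put $k=(\alpha,\beta)$. Then
$$FEz_\beta=-\frac{q^{-k}-q^k}{q^{-1}-q}\,z_\beta,\qquad F(zz_\beta-q^kz_\beta z)=q^{1/2}(q^{-k}-q^k)z_\beta,$$
so $FXz_\beta=0$. The other $F_i$ kill $z$ and therefore commute with $X$. By induction on the height of $\beta$, all $F_i$ kill the degree two element $Xz_\beta$. Hence it vanishes. ∎

Introduce the right multiplications $R_\beta:\varphi f_0\mapsto\varphi z_\beta f_0$ in $H$. By (2.1), $z^*\varphi-K(\varphi)z^*\in\mathcal P$ for $\varphi\in\mathcal P$. This gives the operator identities
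$$[R_\beta,z]=0,\qquad [z^*,R_\beta]=[R_\beta^*,z]=\varepsilon\delta_{\alpha\beta}K.\tag{3.1}$$
The derivation $\overline\partial f=([R_\beta,f])_\beta$ kills holomorphic functions. Give its values the squared norm $c_0\sum w_\beta\|[R_\beta,f]\|_2^2$, where $c_0=q^{\rho_1+1}\varepsilon^{-2}$. Since $WR_\beta W^{-1}=w_\beta R_\beta$, the operator $\Box=-\overline\partial^*\overline\partial$ equals $c_0\mathcal L$, where
$$\mathcal Lf=A_+f+A_-f-N_+f-fN_-,\tag{3.2}$$
$$A_+f=\sum w_\beta R_\beta^*fR_\beta,\qquad A_-f=\sum R_\beta fR_\beta^*,\qquad N_\pm=A_\pm1.$$

**Proposition 3.2.** *The operator $\Box$ commutes with $U$, and $N_+-N_-$ is the scalar $\kappa=\varepsilon\sum w_\beta$.*

**Proof.** We have $A_-(\varphi f_0\psi^*)=\varepsilon\varphi f_{(1)}\psi^*$. So $A_-$ and its adjoint $A_+$ commute with $U_q\mathfrak k$, the functions $N_\pm$ are radial, and $\mathcal L$ commutes with $U_q\mathfrak k$.

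By (3.1) and $w_\alpha=Q^{-1}$, both $[N_+,z]$ and $[N_-,z]$ equal $\varepsilon R_\alpha K$. Thus $N_+-N_-$ commutes with $z$ and $U_q\mathfrak k$, hence with all $z_\beta$. Its value on $f_0$ is $\kappa$.

Put $M=K^{-1}z$ and $\mathsf Ef=zf-KfM$, a multiple of $Ef$. The relations (3.1) imply
$$R_\beta M=q^{(\alpha,\beta)}MR_\beta,\qquad q^{(\alpha,\beta)}R_\beta^*M=MR_\beta^*+\varepsilon\delta_{\alpha\beta}.$$
Therefore
$$\mathsf EA_-f-A_-\mathsf Ef=-\varepsilon R_\alpha Kf=\mathsf E(N_+f)-N_+\mathsf Ef,$$
$$\mathsf EA_+f-A_+\mathsf Ef=-\varepsilon Q^{-1}KfR_\alpha=\mathsf E(fN_-)-(\mathsf Ef)N_-.$$
So $\mathcal L$ commutes with $E$. Being symmetric, it commutes with $F$. ∎

Note that $\mathcal Lf_0=\varepsilon f_{(1)}-\kappa f_0$. Up to a factor, $\Box$ is thus the only invariant operator sending $f_0$ to a combination of $f_0$ and $f_{(1)}$ with zero integral. In the disc $\Box f_0=(Qf_{(1)}-f_0)/\varepsilon$, so it is exactly the operator of [1] (see [2, §5]).

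Put $u_j=Q^{\mu_j}t^{r-j}$ and $C_j(\zeta)=\prod_{i\ne j}\frac{u_i-\zeta u_j}{u_i-u_j}$. Expanding the partial fraction decomposition of $\prod_i\frac{u_i-\zeta x}{u_i-x}$ at $x=0$ and $x=\infty$ gives
$$\sum C_j=\frac{1-\zeta^r}{1-\zeta},\qquad \sum u_jC_j=\zeta^{r-1}\sum u_j,\qquad \sum\frac{C_j}{u_j}=\sum\frac1{u_j}.\tag{3.3}$$

**Proposition 3.3.** *On radial functions, $(A_\pm h)(\mu)=\sum_jv_j^\pm(\mu)h(\mu\pm e_j)$, where*
$$v_j^+=Q^{-\rho_1}(1-Q^{b+1}u_j)\,C_j(t),\qquad v_j^-=(1-u_j)\,C_j(t^{-1}).\tag{3.4}$$

The proof is in the Appendix. All factors in (3.4) are non-negative, and $v_j^\pm(\mu)>0$ exactly when $\mu\pm e_j\in\Lambda$.

By (3.3), $N_-$ is bounded, and hence so are the $R_\beta$. The $z_\beta$ are bounded as well [7]. In the variable $X=fW^{1/p}$ the operator $\Box$ becomes
$$\Box_pX=c_0\sum_\beta\Big(w_\beta^{1/p}R_\beta XR_\beta^*+w_\beta^{1/p'}R_\beta^*XR_\beta\Big)-c_0(NX+XN),\qquad N=\tfrac12(N_++N_-).\tag{3.5}$$
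In particular, $\Box$ is bounded in every $L^p$.

## 4. Green function for Poisson equation

Call a Laurent polynomial in $x_1,\dots,x_r$ symmetric if it is invariant under permutations and inversions of the variables. Let $m_\mu$ be the orbit sum of $x^\mu$. Let $\sigma$ be the probability measure on the torus $|x_j|=1$ with density proportional to
$$\prod_j\left|\frac{(x_j^2;Q)_\infty}{(q^{b+1}x_j;Q)_\infty^2}\right|^2\ \prod_{i<j}\left|\frac{(x_ix_j,\ x_i/x_j;Q)_\infty}{(tx_ix_j,\ tx_i/x_j;Q)_\infty}\right|^2.$$
The corresponding Koornwinder polynomials $P_\mu$, normalized by $P_\mu(q^{\rho_1},\dots,q^{\rho_r})=1$, form an orthogonal basis of symmetric polynomials. They are real on the torus and triangular in the $m_\nu$ for the dominance order. Note that $\nu\le\mu$ implies $(\rho,\nu)\le(\rho,\mu)$.

Their Pieri formula [9, Theorem 1 and Remark 2], with $\hat t_0=\hat t_1=q^{b+1}$ and $\hat t_2\to0$, has the coefficients $q^{\rho_1}v_j^\pm$. By Proposition 3.3 it says that $\mu\mapsto P_\mu(x)$ is an eigenfunction of $\Box$ with eigenvalue
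$$\lambda(x)=\frac{q}{(1-q^2)^2}\sum_{j=1}^r\big(x_j+x_j^{-1}-q^{\rho_j}-q^{-\rho_j}\big).$$
Both $w(\mu)$ and $\|P_\mu\|^{-2}_{L^2(\sigma)}$ symmetrize this recurrence and equal 1 at $\mu=0$, so they coincide. Hence
$$h\mapsto\widehat h=\sum h(\mu)w(\mu)P_\mu$$
is a unitary map from the radial part of $L^2$ onto the symmetric part of $L^2(\sigma)$. It turns $\Box$ into multiplication by $\lambda$.

Put $\Omega_\eta=\{x:\ q^{\eta\rho_j}\le|x_j|\le q^{-\eta\rho_j}\text{ for all }j\}$, and
$$\Sigma_p=\lambda(\Omega_{|1-2/p|}),\qquad \theta_p=\frac{1}{(1-q^2)^2}\sum_{j=1}^rq^{1-\rho_j}(1-q^{2\rho_j/p})(1-q^{2\rho_j/p'}).$$
The set $\Sigma_p$ is a Minkowski sum of $r$ filled ellipses, which degenerate to segments at $p=2$. It is compact and convex, and its rightmost point is $-\theta_p$.

**Theorem 4.1.** *The following holds for every irreducible quantum bounded symmetric domain, every $q\in(0,1)$ and every $1\le p\le\infty$.*

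1. *The spectrum of $\Box$ in $L^p$ is $\Sigma_p$. In particular, $\Box$ is invertible in $L^p$ if and only if $1<p<\infty$.*

2. *For $s\notin\Sigma_p$ the operator $(\Box-s)^{-1}$ in $L^p$ coincides on $D$ with the integral operator $I_{g_s}$, where*
$$g_s(\mu)=\int\frac{P_\mu(x)}{\lambda(x)-s}\,d\sigma(x).$$

3. *For $\tau\ge0$ the map $e^{\tau\Box}$ is completely positive, and its norm in $L^p$ is $e^{-\tau\theta_p}$. The map $-\Box^{-1}:D\to D'$ is completely positive, and*
$$\|\Box^{-1}\|_{L^p\to L^p}=1/\theta_p,\qquad 1<p<\infty.$$

As $q\to1$, $\theta_p$ tends to the classical value $\sum\rho_j^2/(pp')$. In rank one the Green function becomes a series in $y=\sum Q^mf_m$.

**Corollary 4.2.** *In the quantum ball of dimension $n$, for $1<p<\infty$ and $f\in D$,*
$$\Box^{-1}f=-q^{1-n}\sum_{k\ge n}(Q^{k-n+1};Q)_{n-1}\,\frac{q^{-2}-1}{q^{-2k}-1}\,I_{\varepsilon y^k}f.$$

The case $n=1$, $p=2$ is the theorem of [1].

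**Proof.** Here $\rho_1=b+1=n$ and $w(m)=Q^{-nm}(Q^n;Q)_m/(Q;Q)_m$. Sum the equation $\Box g_0=f_0$ against $w$ over $0,\dots,m$. With $v=Q^{m+1}$ this gives
$$c_0\big(g_0(m+1)-g_0(m)\big)=\frac{(Q;Q)_{n-1}\,v^n}{(v;Q)_n}=\sum_{k\ge n}(Q^{k-n+1};Q)_{n-1}v^k.$$
Now sum these differences from $m$ to infinity, using $g_0(m)\to0$. ∎

## 5. Invariant integral operators

We need one result of scattering theory. Write $x_j=e^{i\vartheta_j}$ and $\omega=\sum2\cos\vartheta_j$. Identify the radial part of $L^2$ with $\ell^2(\Lambda)$ by $h\mapsto w^{1/2}h$. Identify $\ell^2(\Lambda)$ with the functions of $\mathbf n=\mu+(r,\dots,1)\in\mathbb Z^r$ that are antisymmetric under signed permutations.

The transform $h\mapsto\widehat h$ and the ordinary Fourier series then give two unitaries $\mathcal F,\mathcal F_0$ onto $L^2$ of the alcove $\pi>\vartheta_1>\dots>\vartheta_r>0$. Put $J=\mathcal F^{-1}\omega\mathcal F$ and $J_0=\mathcal F_0^{-1}\omega\mathcal F_0$. By van Diejen's theorem for factorized weights [10, Theorem 4.2] (see also [9, §4]),
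$$e^{i\tau J}e^{-i\tau J_0}\to\mathcal F^{-1}\mathcal S\mathcal F_0\quad\text{strongly as }\tau\to+\infty,\tag{5.1}$$
where $\mathcal S$ is multiplication by a function of modulus one.

**Lemma 5.1.** *If $f,h\in D$ are radial, then $\widehat{I_fh}=\widehat f\,\widehat h$.*

**Proof.** Fix $h=uf_0$ with $u\in U$. The operator $S:f\mapsto I_fh=uf$ preserves radial functions and commutes with $\Box$.

We first show that $S$ is bounded in $L^2$. For a fixed $\xi\in U$, the element $\xi f=I_f(\xi f_0)$ lies in a finite sum of $U_q\mathfrak k$-isotypic components that does not depend on the radial $f$. On such a sum the generators of $U_q\mathfrak k$ are bounded. By Lemma 3.1, $E$ is bounded on each weight space of $D$, and so is $F$, by taking adjoints. Boundedness of $S$ follows by induction on the length of the monomials in $u$.

Moreover, $U_q\mathfrak k$ preserves the blocks $f_\mu Df_\nu$, while $E$ and $F$ change $\mu$ or $\nu$ by one box. So $S$ is a finite sum of bounded weighted shifts in $\ell^2(\Lambda)$.

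For $v\in\mathbb R^r$ let $\Phi_v(\mathbf n)$ be the sum of $e^{i(v',\mathbf n)}$ over the signed permutations $v'$ of $v$. Then $\|[S,\Phi_v(\mathbf n/\tau)]\|=O(1/\tau)$.

Multiplication by $e^{i(v,\mathbf n)/\tau}$ translates Fourier series by $v/\tau$. Hence $e^{i\tau J_0}\Phi_v(\mathbf n/\tau)e^{-i\tau J_0}$ tends strongly to $\mathcal F_0^{-1}\Phi_v(\nabla\omega)\mathcal F_0$. The limit in (5.1) is unitary, so the same holds with $J,\mathcal F$ in place of $J_0,\mathcal F_0$. Thus $\mathcal FS\mathcal F^{-1}$ commutes with $\omega$ and with all $\Phi_v(\nabla\omega)$.

These functions, for rational $v$, determine the multiset $\{\sin\vartheta_j\}$ and the sum $\sum\cos\vartheta_j$. So they separate the points of the alcove outside the null set where a non-trivial signed sum of the cosines vanishes. They therefore generate a maximal abelian algebra, and $S$ is a multiplication operator. Its multiplier is $\widehat{Sf_0}=\widehat h$. ∎

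For a symmetric polynomial $\phi=\widehat h$ write $T(\phi)=I_h$. By Lemma 5.1, $T$ is an algebra homomorphism, and $T(\lambda)=\Box$.

**Lemma 5.2.** *If $\phi$ is real on the torus, then $T(\phi)$ is symmetric and $\|T(\phi)\|_{L^2\to L^2}\le\max_{|x_j|=1}|\phi|$.*

**Proof.** Let $f=\xi f_0$ and $f'=\xi'f_0$, and let $k$ be the radial component of $\xi'^*\xi f_0$. Then
$$(I_hf,f')=(I_hk,f_0)=\int\phi\,\widehat k\,d\sigma=(k,h)=(f,I_hf').$$
Apply this to $\phi^{2l}$ with $f'=f$ to get $\|T(\phi)^lf\|\le C_f\max|\phi|^l$. For $l$ a power of 2, the Cauchy-Schwarz inequality gives $\|T(\phi)f\|^l\le\|f\|^{l-1}\|T(\phi)^lf\|$. Let $l\to\infty$. ∎

The next lemma replaces the finite propagation speed used in [11].

**Lemma 5.3.** *For real $\gamma$, the operator $f\mapsto W^\gamma\,T(m_\mu)(W^{-\gamma}f)$ has norm at most $C(1+(\rho,\mu))\,Q^{-|\gamma|(\rho,\mu)}$ in $L^2$, where $C$ depends only on $r$.*

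**Proof.** The space $D$ is the orthogonal sum of the spaces $D^k=\{f:Wf=Q^{-k}f\}$, $k\in\frac12\mathbb Z_+$. Call $k$ the level. By the Leibniz rule, $E_i$ raises the level by at most $(\rho,\alpha_i)$, and $F_i$ does not raise it. By triangularity, $T(m_\mu)=I_h$ with $h$ of level at most $(\rho,\mu)$.

We claim that $I_h$ raises the level by at most $(\rho,\mu)$. On $H$ the generator $E$ acts as a multiple of $z$. So the span of the $E_i$-monomials applied to $f_0$ is stable under all $z_\beta$, and equals $H$. If $\varphi\in\mathcal P$ has weight $\nu$, it follows that $\varphi f_0=\xi f_0$ with $\xi$ a combination of $E_i$-monomials of weight $\nu$. Hence $I_h(\varphi f_0)=\xi h$ has level at most $(\rho,\nu)+(\rho,\mu)$.

By the involution, the $F_i$-monomials applied to $f_0$ span $f_0\mathcal P^*$. For such an element $g$ we have
$$\varphi\,F_i(g)=F_i(\varphi g)-F_i(\varphi)K_i^{-1}(g).$$
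Induction on the length of the monomial now proves the claim for all $\varphi g$.

Since $I_h$ is symmetric, it also lowers the level by at most $(\rho,\mu)$. So it is a sum of at most $4(\rho,\mu)+1$ homogeneous parts. Each part has norm at most $\|I_h\|\le2^rr!$, and the conjugation multiplies it by at most $Q^{-|\gamma|(\rho,\mu)}$. ∎

## 6. The spectrum of $\Box$ in $L^p$

The formula (3.5) defines a bounded operator in every Schatten class. We compare its actions in $S_p$ and in $S_2$.

**Lemma 6.1.** *For each $c\in\mathbb C$, the spectral radius of $\Box_p-c$ in $S_p$ does not exceed its spectral radius in $S_2$.*

**Proof.** Let $\Psi X=\sum_{i=1}^la_iXb_i$ with bounded $a_i,b_i$. If $X$ has rank one, then $\Psi X$ has rank at most $l$. Therefore $\|\Psi\|_{S_1\to S_1}\le\sqrt l\,\|\Psi\|_{S_2\to S_2}$. Duality and interpolation give the same bound in every $S_p$.

By (A.3) below, $R_\beta^*R_{\beta'}$ is a combination of 1 and products $R_{\beta_1}R_{\beta_2}^*$. The $R_\beta$ satisfy the relations of $\mathcal P^{op}$. Hence the words of length at most $2k$ in $R_\beta,R_\beta^*$ span a space of dimension $O(k^{2n})$. So $(\Box_p-c)^k$ has the above form with $l=O(k^{2n})$. Take $k$-th roots. ∎

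**Proof of statements 1 and 2 of Theorem 4.1.** Put $\gamma=1/p-1/2$ and $\eta=2|\gamma|$. Let $s\notin\Sigma_p$. Then $(\lambda-s)^{-1}$ is holomorphic near $\Omega_{\eta'}$ for some $\eta'>\eta$. By Cauchy's estimates,
$$(\lambda-s)^{-1}=\sum c_\mu m_\mu,\qquad |c_\mu|\le Cq^{\eta'(\rho,\mu)}.$$
An invariant operator $T$ preserves weights, so
$$T(XW^{-1/p})W^{1/p}=W^\gamma\,T(W^{-\gamma}XW^{-1/2})\,W^{1/2}.$$
By Lemma 5.3, the series $\sum c_\mu T(m_\mu)$, written in the variable $X=fW^{1/p}$, converges absolutely in the operator norm of $S_2$. Since $T$ is a homomorphism, its sum is inverse to $\Box_p-s$. Thus the spectrum of $\Box_p$ in $S_2$ lies in $\Sigma_p$.

As $\Sigma_p$ is compact and convex, it lies in a closed disc that misses $s$. Let $c$ be the centre of that disc. By Lemma 6.1 the series
$$-\sum_{k\ge0}(s-c)^{-k-1}(\Box-c)^k$$
converges to $(\Box-s)^{-1}$ in the operator norm of $L^p$. It also converges in that of $L^2$, because $\Sigma_2\subset\Sigma_p$. Its sum sends $f_0$ to $g_s$ and commutes with $U$ as a map $D\to D'$. This proves statement 2 and the inclusion of the spectrum in $\Sigma_p$.

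For $p=2$ the reverse inclusion is seen on radial functions. The operator $\Box_{p'}$ is the transpose of $\Box_p$, so it remains to treat $p>2$.

The density of $\sigma$ dominates a positive multiple of the Weyl density of $Sp(r)$. Expand $P_\mu$ in symplectic characters, whose number and dimensions are polynomially bounded in $|\mu|$. With (2.2) this gives $|P_\mu|\le C(1+|\mu|)^Cq^{(\rho,\mu)}$ on the torus. The same bound holds for the Laurent coefficients of $P_\mu$. By triangularity,
$$|P_\mu(x)|\le C'(1+|\mu|)^{C'}q^{(1-\eta')(\rho,\mu)},\qquad x\in\Omega_{\eta'}.$$
A radial $h$ has $\|h\|_p^p=\sum|h(\mu)|^pw(\mu)$, and $\|h\|_\infty=\sup|h|$. By (2.2), the eigenfunction $\mu\mapsto P_\mu(x)$ therefore lies in $L^p$ whenever $\eta'<1-2/p$. The corresponding eigenvalues are dense in $\Sigma_p$. ∎

## 7. The norm of the Green operator

Consider the radial function $\chi(\mu)=Q^{(\rho,\mu)}$.

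**Lemma 7.1.** *For $1\le p\le\infty$ one has $\Box\chi^{1/p}\le-\theta_p\chi^{1/p}$.*

**Proof.** Far from the walls of $\Lambda$, the coefficients $v_j^\pm$ tend to $\bar v_j^\pm=q^{-\rho_1\mp\rho_j}$. We claim that for each $k$
$$\sum_{j\le k}v_j^-\le\sum_{j\le k}\bar v_j^-,\qquad \sum_{j\le k}(v_j^+-v_j^-)\ge\sum_{j\le k}(\bar v_j^+-\bar v_j^-).\tag{7.1}$$

For $j\le k$, the factor $1-u_j$ and the factors of $C_j(t^{-1})$ with $i>k$ lie in $[0,1]$. Drop them and apply (3.3) in $k$ variables. This gives the first inequality.

For $k=r$ both sides of the second inequality equal $\kappa$. For $k<r$, replace $\mu_{k+1},\dots,\mu_r$ by zeros. This decreases $u_j/u_i$ for $j\le k<i$. So it decreases $v_j^+$ and increases $v_j^-$ for $j\le k$. The left side becomes $\kappa-v_{k+1}^+$. The $k$ factors of $C_{k+1}(t)$ with $i\le k$ are at most $t$, and the others telescope. Hence
$$v_{k+1}^+\le Q^{-\rho_1}t^k(1-Q^{b+1}t^{r-k-1})\frac{1-t^{r-k}}{1-t}=\sum_{j>k}(\bar v_j^+-\bar v_j^-).$$
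This proves (7.1).

With $d_j=Q^{\rho_j/p}$ we have
$$\chi^{-1/p}\mathcal L\chi^{1/p}=-\sum(1-d_j)(v_j^+-v_j^-)+\sum(d_j+d_j^{-1}-2)v_j^-.$$
Both $1-d_j$ and $d_j+d_j^{-1}-2$ are non-negative and non-increasing in $j$. By Abel summation and (7.1), the right side is at most its value at $\bar v^\pm$, which is $-\theta_p/c_0$. ∎

**Proof of statement 3 of Theorem 4.1.** We use the Schur test in its interpolation form. For complex $\zeta$ put
$$\Gamma_\zeta=W^{\zeta/2}\chi^{(\zeta-1/p)/2},\qquad B_\zeta X=\Gamma_\zeta\,\Box(\Gamma_\zeta^{-1}X\Gamma_\zeta^{-1})\,\Gamma_\zeta.$$
Write $R_\beta=\sum_jR_{\beta j}$, where the bounded operator $R_{\beta j}$ maps $H_\mu$ to $H_{\mu+e_j}$. Then
$$\Gamma_\zeta R_\beta\Gamma_\zeta^{-1}=w_\beta^{\zeta/2}\sum_jq^{(\zeta-1/p)\rho_j}R_{\beta j}.$$
So $B_\zeta$ is an entire family of operators in every Schatten class, bounded on vertical strips, and $B_{1/p}=\Box_p$.

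For real $\zeta$, the operator $B_\zeta$ is a completely positive map minus the map $X\mapsto c_0(NX+XN)$. By the Trotter formula, $e^{\tau B_\zeta}$ is completely positive (cf. [14]). By (3.5), the same argument applies to $e^{\tau\Box}$ in $L^\infty$.

Lemma 7.1 gives $B_01=\chi^{-1/p}\Box\chi^{1/p}\le-\theta_p$. Positivity then yields $\frac{d}{d\tau}e^{\tau B_0}1\le-\theta_pe^{\tau B_0}1$, whence
$$\|e^{\tau B_0}\|_{S_\infty\to S_\infty}=\|e^{\tau B_0}1\|\le e^{-\tau\theta_p}.$$
Since $\Box$ is symmetric, the transpose of $B_1$ sends 1 to $\chi^{-1/p'}\Box\chi^{1/p'}\le-\theta_p$. So $e^{\tau B_1}$ obeys the same bound in $S_1$.

An imaginary shift of $\zeta$ conjugates $B_\zeta$ by a map $X\mapsto YXY$ with $Y$ unitary, which preserves all Schatten norms. Stein's interpolation theorem now gives $\|e^{\tau\Box}\|_{L^p\to L^p}\le e^{-\tau\theta_p}$.

For $1<p<\infty$ it follows that $-\Box^{-1}=\int_0^\infty e^{\tau\Box}d\tau$ is completely positive and has norm at most $1/\theta_p$. Both norm bounds are equalities, because $-\theta_p$ belongs to the spectrum. ∎

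## Appendix. On the radial part of $\Box$

Here we prove Proposition 3.3. If $H_\nu$ occurs in $H_\mu\otimes V$, then $\nu-\mu$ is a weight of $V$. Comparing lengths gives $\nu=\mu+e_j$. The multiplicity is one, since the weights of $V$ are simple. So $A_\pm$ have the stated form with some coefficients $v_j^\pm\ge0$, and
$$w(\mu)v_j^+(\mu)=w(\mu+e_j)v_j^-(\mu+e_j),\tag{A.0}$$
because $A_\pm$ are mutually adjoint. We derive relations that determine these coefficients.

**Braiding.** Let $c$ be the braiding of $U_q\mathfrak k$-modules [18]. It sends $\varphi\otimes\psi$ to $q^{(\operatorname{wt}\varphi,\operatorname{wt}\psi)}\psi\otimes\varphi$ plus terms in which $\psi$ is raised. One has $c_{X,Y}^*=c_{Y,X}$. On a component $\nu$ of a product of simple modules $\mu,\mu'$, the operator $c^*c$ equals $q^{C(\nu)-C(\mu)-C(\mu')}$, where $C(\mu)=(\mu,\mu+2\rho)$.

Declare the $z_\beta$ orthonormal in $V$. Let $m:V\otimes H\to H$ and $m':H\otimes V\to H$ be the left and right multiplications. Then
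$$m^*m'=(1\otimes m')(m^*\otimes1)+\varepsilon c,\tag{A.1}$$
$$m^*m=\varepsilon+(1\otimes m)(c\otimes1)(1\otimes m^*).\tag{A.2}$$
Indeed, all terms are $U_q\mathfrak k$-morphisms into $V\otimes H$, and their components along $z\otimes H$ agree by (3.1) and (2.1). This suffices, since every lowest weight vector of $V\otimes H$ has a non-zero component there.

Iterating (A.2) shows that the Gram operator of the multiplication $V^{\otimes k}\to H$ is $\varepsilon^kG_k$. Here $G_k=\sum_{\pi\in S_k}c_\pi$, and $c_\pi$ is the positive braid lifting $\pi$ (cf. [16]). This sum is unchanged by mirror reflection, so the mirror image of (A.2) also holds:
$$m'^*m'=\varepsilon+(m'\otimes1)(1\otimes c)(m'^*\otimes1).\tag{A.3}$$

**Lemma A.1** (cf. [17]). *On the component $H_{\mu+e_j}$ of $H_\mu\otimes V$ one has $mc=x_j(\mu)\,m'$, where $x_j(\mu)=Q^{\mu_j}t^{1-j}$.*

**Proof.** The half twist, that is $c_\pi$ for the longest $\pi$, commutes with $G_k$. So it acts on $H_\mu$, $|\mu|=k$, by a scalar $\tau_\mu$. Its square is the full twist, whence $\tau_\mu^2=q^{C(\mu)-kC(\gamma_1)}$.

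The operator $G_k$ is continuous in $q\in(0,1]$ and has constant rank $\dim S^kV$. Hence $\tau_\mu$ is continuous in $q$. It equals 1 at $q=1$, so it is positive.

The half twist on $k+1$ factors is the half twist on the first $k$ factors followed by $c_{V^{\otimes k},V}$. Thus $mc=(\tau_{\mu+e_j}/\tau_\mu)m'$, and the ratio is $q^{2\mu_j+\rho_j-\rho_1}=x_j(\mu)$. ∎

On this component $c/x_j(\mu)$ is unitary. Consequently
$$m(1\otimes f_\mu)m^*=m'(f_\mu\otimes1)m'^*=A_-f_\mu.\tag{A.4}$$

**Linear relations.** The operators $N_-=mm^*$ and $N'=m'c^{-1}m^*$ act on $H_\mu$ by $\sum v_j^-(\mu)$ and $\sum v_j^-(\mu)/x_j(\mu-e_j)$ respectively. Apply $m$ to (A.1) and $m'c^{-1}$ to (A.2). Associativity and naturality of $c$ give
$$N_-m'=m'(N_-\otimes1)+\varepsilon mc,\qquad N'm=m(1\otimes N')+\varepsilon m'c^{-1}.$$
So, along a non-zero component of the multiplication, adding a box increases $N_-$ by $\varepsilon x_j$ and $N'$ by $\varepsilon/x_j$. Every $H_\mu$ is reached in this way. Together with Proposition 3.2 this yields
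$$\sum v_j^-=\sum t^{1-j}(1-Q^{\mu_j}),\qquad \sum\frac{v_j^-}{x_j(\mu-e_j)}=Q\sum t^{j-1}(Q^{-\mu_j}-1),\qquad \sum v_j^+=\kappa+\sum v_j^-.\tag{A.5}$$

On $H_{e_1}\otimes V$, (A.3) and Lemma A.1 give $m'^*\big(\sum_jf_{e_1+e_j}/x_j(e_1)\big)m'=\varepsilon(1+c^{-1})$. Take the partial trace against $W$ over the second factor, and evaluate it on $z_{\gamma_1}$. Since $c^{-1}(z_{\gamma_1}\otimes z_\beta)=q^{-(\gamma_1,\beta)}z_\beta\otimes z_{\gamma_1}$, we get
$$\sum v_j^+(e_1)/x_j(e_1)=\kappa+\varepsilon Q^{-1-\rho_1}.\tag{A.6}$$

**Quadratic relations.** Let $i\ne j$, let $\mu,\mu+e_i,\mu+e_j\in\Lambda$, and put $\nu=\mu+e_i+e_j$. Let $X$ be the block of (A.1) from $H_{\mu+e_i}\otimes V$ to $V\otimes H_{\mu+e_j}$. The term $\varepsilon c$ does not contribute. The left side passes only through $H_\nu$, and the right side only through $H_\mu$. Computing $\operatorname{tr}(X^*X(W\otimes W))$ from each side by (A.4), we obtain
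$$v_i^-(\nu)\,v_j^-(\nu)\,w(\nu)=v_j^+(\mu)\,v_i^-(\mu+e_i)\,w(\mu+e_i).$$
By (A.0) this is
$$v_j^+(\mu+e_i)\,v_i^-(\mu+e_i+e_j)=v_j^+(\mu)\,v_i^-(\mu+e_i).\tag{A.7}$$

**The functions (3.4) satisfy these relations.** The sum $\sum_\beta Q^{\rho_1-(\rho,\beta)}$ is the principal specialization of the character of $V$. Its values are listed below, with $[k]=(1-Q^k)/(1-Q)$.

| $V$ | $(r,a,b)$ | sum |
|---|---|---|
| $\mathbb C^r\otimes\mathbb C^{r+b}$ | $(r,2,b)$ | $[r][r+b]$ |
| $S^2\mathbb C^r$ | $(r,1,0)$ | $[r/2][(r+1)/2]/[1/2]$ |
| $\bigwedge^2\mathbb C^l$ | $(\lfloor l/2\rfloor,4,2l-4r)$ | $[l][l-1]/[2]$ |
| $\mathbb C^n$ | $(2,n-2,0)$ | $(1+Q^{n/2-1})[n/2]$ |
| $\mathbb C^{16}$ | $(2,6,4)$ | $(1+Q^3)[8]$ |
| $\mathbb C^{27}$ | $(3,8,0)$ | $(1+Q^4+Q^8)[9]$ |

In every case $\kappa=Q^{-\rho_1}(1-Q^{b+1}t^{r-1})(1-t^r)/(1-t)$. Since $x_j(\mu)=t^{1-r}u_j$, the relations (A.5) for the functions (3.4) follow from (3.3).

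By (3.3) again, $\sum v_j^+/x_j$ is a constant plus $Q^{-\rho_1}t^{r-1}\sum u_j^{-1}$. It equals $\kappa$ at $\mu=0$, which gives (A.6).

In (A.7) all factors agree except those involving both $i$ and $j$. On either side their product is
$$\frac{(Qu_i-tu_j)(u_i-tu_j)}{t\,(Qu_i-u_j)(u_i-u_j)}.$$

**Uniqueness.** Suppose the true coefficients agree with (3.4) on all edges between partitions of size at most $k$. Let $|\nu|=k+1$.

If $\nu$ has at most two removable boxes, the first two relations (A.5) determine the numbers $v_j^-(\nu)$, because the $x_j(\nu-e_j)$ are distinct. If it has three or more, (A.7) expresses every product $v_j^+(\nu-e_j)v_i^-(\nu)$, $i\ne j$, as a known positive number. This determines the ratios of the $v_i^-(\nu)$, and (A.5) determines their sum.

Next, (A.7) determines $v_j^+(\nu-e_j)$ unless $\nu$ is a rectangle. A partition other than $e_1$ is covered by at most one rectangle, so the last relation (A.5) gives the remaining coefficient. For $e_1$ use that relation together with (A.6). Proposition 3.3 follows by induction. ∎
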